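\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\allowdisplaybreaks

\title{Uniform Asymptotics for Hankel Determinants\\ of a Hermite Weight with a Jump of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n\times n$ Hankel determinants for the weight $|x-v|^{\alpha}e^{-x^2}$, multiplied by $s$ to the left of $v$. For $v$ in the bulk we find their large $n$ asymptotics, with all constants explicit and relative error $\OO(1/n)$, uniformly for all $s\in[0,1]$. The formulas involve Jacobi's $\theta$-function and Barnes' $G$-function. We also treat $v$ outside the bulk and $v$ approaching an edge, up to the scale at which Painlev\'e transcendents appear. In addition we obtain sharp large deviations for the number of eigenvalues of the generalised Gaussian unitary ensemble in a half-line.
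\end{abstract}

\section{Introduction and motivation}

For $v\in\mathbb R$, $s\ge0$ and $\alpha>-1$, let
\begin{equation}\label{Hn}
H_n(v,s,\alpha)=\det\left(\Big(s\int_{-\infty}^v+\int_v^\infty\Big)x^{j+k}|x-v|^\alpha e^{-x^2}\dd x\right)_{j,k=0}^{n-1}=\sum_{k=0}^n s^kZ_{n,k}.
\end{equation}
The generalised Gaussian unitary ensemble has eigenvalue density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i|x_i-v|^\alpha e^{-x_i^2}$. By Heine's formula, $Z_{n,k}/H_n(v,1,\alpha)$ is the probability that exactly $k$ eigenvalues are smaller than $v$. If every eigenvalue is deleted independently with probability $s$, then $H_n(v,s,\alpha)/H_n(v,1,\alpha)$ is the probability that none survives to the left of $v$. Up to an elementary factor, $H_n$ is also the $\tau$-function of the parabolic cylinder solutions of Painlev\'e~IV, see \cite{CD}.

Let $v\sim\sqrt{2n}\,t$. For $|t|<1$ and fixed $s>0$, the asymptotics of $H_n$ are of Fisher--Hartwig type and are known from \cite{Kr,IK,Ch}. For $s=0$ and $t>-1$ they are known from \cite{DS,CD}, see also \cite{CG}. The transition between these cases was studied by Charlier and Dea\~no \cite{CD}. For $|t|<1$ and $s=e^{-\lambda n}$, they found a critical value $\lambda_c(t)$ and proved that
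\begin{equation}\label{CDbound}
\log H_n(v,s,\alpha)-\log H_n(v,0,\alpha)=\OO\big(n^{-1/2}e^{-n(\lambda-\lambda_c)}\big),\qquad\lambda\ge\lambda_c .
\end{equation}
For fixed $\lambda<\lambda_c$ they determined $\log H_n$ up to $o(n^2)$. They predicted that the lower order terms contain $\theta$-functions, and they left the case $t\ge1$ aside.

Between the two extremes the equilibrium measure has two cuts and a hard edge. Borot and Guionnet \cite{BG} established expansions with $\theta$-functions for off-critical multi-cut models with analytic potentials. For $\alpha=0$ and fixed $(t,\lambda)$, formula \eqref{part3} below has the form given by their theory. Charlier, Fahs, Webb and Wong \cite{CFWW} allow Fisher--Hartwig singularities, for regular potentials with soft edges. The hypotheses of both works exclude a root-type singularity at a hard edge, and they exclude the two ends of the transition, where a cut or the gap closes. The sum in \eqref{part1} is of the type proposed by Eynard \cite{Ey} for the birth of a cut. The leading order of $\log Z_{n,k}$ for $v=\alpha=0$ was computed in \cite{MNSV}.

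The analogous transition for the sine kernel was described heuristically by Dyson \cite{Dy} and rigorously by Bothner, Deift, Its and Krasovsky \cite{BDIK}. Their formula corresponds to our \eqref{part2}, with a bounded term left as an integral. For the Airy kernel, Bothner and Buckingham \cite{BB} describe the non-oscillatory parts of the transition.

In this paper we describe the whole transition for \eqref{Hn}. We do not use a Riemann--Hilbert problem. We factorise $H_n$ as a polynomial in $s$ by means of a differential operator, and we compute the factors by the WKB method. The use of a commuting operator for gap probabilities goes back to Slepian \cite{Sl} and des Cloizeaux and Mehta \cite{dCM}. For $\alpha=0$ our operator is that of Gr\"unbaum \cite{Gr}. In general it is the quasi-exactly solvable sextic oscillator \cite{Tu}, which is linked to Painlev\'e~IV in \cite{GR}. At the ends of the transition we replace local parametrices by exact relations between connection coefficients, in the spirit of \cite{Vo,DDT}, and by an argument of analytic continuation.

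\section{Main results}

The formulas are simplest in the parametrisation
\[
N=n+\frac\alpha2,\qquad v=\sqrt{2N}\,t,\qquad s=e^{-N\lambda},\qquad \lambda\in[0,\infty].
\]
Since our results are uniform, the normalisation of \cite{CD} is recovered by replacing $(t,\lambda)$ with $(t\sqrt{n/N},\lambda n/N)$. For $t>-1$ put
\[
\bar b=\frac{t-\sqrt{3+t^2}}3,\qquad \bar c=\frac{t+2\sqrt{3+t^2}}3,\qquad \epsilon_c=(t-\bar b)^2(\bar c-t).
\]
For $0\le\epsilon\le\epsilon_c$, the equation $(z^2-1)(z-t)=\epsilon$ has real roots $a\le b\le t\le c$. These are the endpoints in \cite{CD}. With $f=z^2-1-\epsilon/(z-t)$, define
\begin{gather*}
\Lambda=4\int_b^t\sqrt{|f|}\,\dd z,\qquad \Omega=\frac2\pi\int_a^b\sqrt{|f|}\,\dd z,\qquad \Delta=(b-a)^2(c-a)^2(c-b)^2,\\
K_1=\int_b^t\frac{\dd z}{(t-z)\sqrt{|f|}},\qquad K_2=\int_a^b\frac{\dd z}{(t-z)\sqrt{|f|}},\qquad \tau=\frac{iK_2}{K_1}.
\end{gather*}
We have $\partial_\epsilon\Lambda=2K_1$ and $\partial_\epsilon\Omega=-K_2/\pi$, so any of $\epsilon$, $\Lambda$, $\Omega$ can serve as the variable. As $\epsilon$ increases from $0$ to $\epsilon_c$, $\Lambda$ increases from $\lambda_0(t)$ to $\lambda_c(t)$ and $\Omega$ decreases to $0$. Here $\lambda_0=0$ if $t\le1$. If $t\ge1$, then $\lambda_0=4\int_1^t\sqrt{z^2-1}\,\dd z$, and $\Omega=1$ at $\epsilon=0$. The large parameter of the problem is
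\begin{equation}\label{M}
M=N\big(|1-t^2|+\sqrt\epsilon\big)^{3/2}.
\end{equation}
It is of order $n$ whenever $t$ stays away from $\pm1$.

Let $G$ be Barnes' function, $\theta(x;\tau)=\sum_{m\in\mathbb Z}e^{\pi im^2\tau+2\pi imx}$, $\sigma=\frac{\alpha^2}4-\frac16$, and
\begin{gather*}
\cE_\alpha(x)=\log\big[G(1+x+\tfrac\alpha2)G(1+x-\tfrac\alpha2)\big]-(x^2+\sigma)\log x+\tfrac32x^2-x\log2\pi-2\zeta'(-1),\\
C_\alpha(t)=2^{1/6}\sqrt\pi\,e^{\zeta'(-1)}(\bar c-\bar b)^{1/24}(t-\bar b)^{-5/24}\epsilon_c^{-\sigma}.
\end{gather*}
In $\cE_0$ we take $\alpha=0$ also in $\sigma$. As $x\to\infty$, $\cE_\alpha=\OO(x^{-2})$ and $\cE_\alpha'=\OO(x^{-3})$. Finally, with $\epsilon$ determined by $N\Omega=x$, let
\begin{equation}\label{Z}
\cZ(x)=\frac{C_\alpha(t)\,\epsilon^\sigma}{(N\Delta)^{1/12}K_2^{1/2}}\exp\left(N^2\int_0^{x/N}\Lambda\,\dd\Omega+\tfrac12\cE_0(x)+\cE_\alpha(N-x)\right).
\end{equation}
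We will see that $\cZ$ continues analytically through $x=0$ and, if $t>1$, through $x=N$. This defines $\cZ(0)$, and $\cZ(n)$ when $\alpha\le0$.

In both theorems $\alpha>-1$, $T>1$ and $\delta\in(0,1)$ are fixed, $t\in(-1,T]$, and the implied constants depend only on $\alpha$, $T$ and $\delta$. We write $x_+=\max(x,0)$.

\begin{Theorem}\label{Th1}
Let $0\le k\le n$, and suppose that $\Omega=\min(k/N,1)$ for some $\epsilon\ge\delta(1-t^2)_+^2$. Then
\[
\frac{Z_{n,k}}{H_n(v,0,\alpha)}=\cZ(k)\big(1+\OO(M^{-1})\big)\qquad\mbox{as}\quad M\to\infty .
\]
\end{Theorem}

\begin{Theorem}\label{Th2}
Let $s=e^{-N\lambda}$. Define $\epsilon$ by $\Lambda=\lambda$ if $\lambda_0\le\lambda\le\lambda_c$, by $\epsilon=0$ if $\lambda<\lambda_0$, and by $\epsilon=\epsilon_c$ if $\lambda>\lambda_c$.
\begin{itemize}
\item[$(1)$] If $\epsilon\ge\delta(1-t^2)_+^2$, then as $M\to\infty$
\begin{equation}\label{part1}
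\log\frac{H_n(v,s,\alpha)}{H_n(v,0,\alpha)}=\log\sum_{\substack{0\le k\le n\\ |k-N\Omega|\le\log M}}s^k\cZ(k)+\OO(M^{-1}).
\end{equation}
\item[$(2)$] If $|t|<1$ and $\epsilon\le(1-\delta)\epsilon_c$, then as $N(1-t^2)^{3/2}\to\infty$, with $\nu=N\lambda/2\pi$,
\begin{align}
\log\frac{H_n(v,s,\alpha)}{H_n(v,1,\alpha)}={}&-N^2\int_0^\lambda\Omega\,\dd\Lambda+\log\theta(N\Omega;\tau)+\mathcal G(\nu)-\frac12\log\frac{K_1\sqrt{1-t^2}}\pi\nonumber\\
&-\frac1{12}\log\frac\Delta{4(1-t^2)^2}+\sigma\log\frac{2\pi\epsilon}{\lambda\sqrt{1-t^2}}+\OO\left(\frac1{N(1-t^2)^{3/2}}\right),\label{part2}
\end{align}
where
\[
\mathcal G(\nu)=\log\frac{G(1+\frac\alpha2+i\nu)G(1+\frac\alpha2-i\nu)}{G(1+\frac\alpha2)^2}+\nu^2\log\nu-\frac32\nu^2+\frac{\pi\alpha\nu}2 .
\]
\item[$(3)$] If $\delta(1-t^2)^2\le\epsilon\le(1-\delta)\epsilon_c$, then \eqref{part1} reduces to
\begin{equation}\label{part3}
\log\frac{H_n(v,s,\alpha)}{H_n(v,0,\alpha)}=N^2\int_\lambda^{\lambda_c}\Omega\,\dd\Lambda-\frac{\log N}{12}+\log\theta(N\Omega;\tau)+\log\frac{C_\alpha(t)\,\epsilon^\sigma}{\Delta^{1/12}K_1^{1/2}}+\OO(M^{-1}).
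\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}
For $|t|<1$ we have $\epsilon_c\ge(1-t^2)^2/8$. Hence parts (1) and (2) with $\delta=1/9$ cover all $t\in(-1,T]$ and all $s\in[0,1]$, with error $\OO(1/M)$. By scaling, $M\asymp N|1-t^2|^{3/2}+N\min(\lambda,\lambda_c)$. So $M$ stays bounded only if $t=-1+\OO(n^{-2/3})$, or if $t=1+\OO(n^{-2/3})$ and $s$ is bounded below. These are the Painlev\'e windows studied in \cite{BCI,WXZ}, and we claim nothing there. For $t>1$, Theorem~\ref{Th1} applies to every $k$, and thus gives $H_n$ for every $s\ge0$. The remaining cases with $t<-1$ or $s>1$ follow from $H_n(v,s,\alpha)=s^nH_n(-v,1/s,\alpha)$.
\end{Remark}

\begin{Remark}
The asymptotics of the two denominators are given in \cite{CD,DS} and \cite{Kr}. Subtracting \eqref{part3} from \eqref{part2} at a common value of $\lambda$ gives their ratio, also near the edges. At $t=0$ this reproduces the formula of \cite{DS}, constant included. For fixed $s$, \eqref{part2} reduces to the formula of \cite{IK,Ch}. None of these results is used in the proofs.
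\end{Remark}

\begin{Remark}
Let $\alpha=0$ and $t=-1+x/(2n^{2/3})$. As $n\to\infty$, $H_n(v,s,0)/H_n(v,1,0)$ tends to the thinned Tracy--Widom distribution $\det(I-(1-s)K_{\rm Ai})_{L^2(-x,\infty)}$. Here $M\asymp x^{3/2}$, and our error terms are uniform in $n$. Letting $n\to\infty$ in Theorem~\ref{Th2} therefore gives the left tail of this distribution with relative error $\OO(x^{-3/2})$, for all $s\in[0,1]$. This includes the oscillatory range not treated in \cite{BB}.
\end{Remark}

\subsection*{Outline}
In Section~\ref{sec:exact} we write $H_n(v,s,\alpha)/H_n(v,0,\alpha)=\prod_j(1+sr_j)$ and express the $r_j$ through the connection coefficients of a linear differential equation. Section~\ref{sec:wkb} contains the WKB analysis of this equation, and Section~\ref{sec:crit} extends it to the critical values $\epsilon=0$ and $\epsilon=\epsilon_c$. In Section~\ref{sec:sum} we sum over $j$ and prove both theorems. A lemma on the continuation of asymptotic expansions is proved in Appendix~\ref{app}.

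\section{Heun polynomials and exact identities}\label{sec:exact}

\subsection{Factorisation of the determinant}
Put $x=\sqrt{2N}(t+y)$ and $w(y)=|y|^\alpha e^{-2N(y+t)^2}$, and consider the equation
\begin{equation}\label{ode}
Lp+4N^2\epsilon p=0,\qquad Lp=yp''+\big(\alpha+1-4Ny(y+t)\big)p'+2N\big(2(n-1)y-(\alpha+1)t\big)p.
\end{equation}
The first two terms of $Lp$ equal $(ywp')'/w$, and $yw$ vanishes at $0$. Let $u(y;\epsilon)$ be the entire solution with $u(0)=1$. Sturm's comparison argument, with no boundary terms at $0$ and $\pm\infty$, gives the following fact.
\begin{itemize}
\item[(S)] On the set of real $\epsilon$ for which $u$ grows polynomially at $+\infty$, the number of positive zeros of $u$ is strictly increasing in $\epsilon$. On the corresponding set for $-\infty$, the number of negative zeros is strictly decreasing.
\end{itemize}

\begin{Proposition}\label{prop:fact}
There are real numbers $\epsilon_0>\dots>\epsilon_{n-1}$ such that $p_j=u(\cdot;\epsilon_j)$ is a polynomial of degree $n-1$, with $j$ negative and $n-1-j$ positive zeros. The numbers $r_j=\int_{-\infty}^0p_j^2w\big/\int_0^\infty p_j^2w$ satisfy $r_0>\dots>r_{n-1}$, and
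\begin{equation}\label{fact}
H_n(v,s,\alpha)=H_n(v,0,\alpha)\prod_{j=0}^{n-1}(1+sr_j).
\end{equation}
\end{Proposition}

\begin{proof}
We have $Ly^k=k(k+\alpha)y^{k-1}-2Nt(2k+\alpha+1)y^k+4N(n-1-k)y^{k+1}$. So $L$ acts on polynomials of degree less than $n$ as a tridiagonal matrix with positive off-diagonal entries. Its eigenvalues are real and simple, and its eigenvectors have nonzero first and last entries. The count of zeros follows from (S). Since $L$ is symmetric with respect to $w$ on each half-line, the $p_j$ are orthogonal on each half-line. Computing \eqref{Hn} in this basis gives \eqref{fact}.

Let $\dd\mu$ be $w\,\dd y$ on $y>0$ and $-w\,\dd y/r_j$ on $y<0$. Then $p_j$ is $\mu$-orthogonal to all polynomials of degree less than $n$. The interpolatory quadrature for $\mu$ at the zeros $y_i$ of $p_j$ is therefore exact up to degree $2n-2$. If $l_i$ are the Lagrange polynomials, its weights satisfy $y_iW_i=\int y\,l_i^2\,\dd\mu>0$. Thus the form $\int p^2\dd\mu=\sum W_ip(y_i)^2$ has $j$ negative and $n-1-j$ positive squares. In the basis $(p_i)$ it is diagonal, with the signs of $r_j-r_i$. Hence $r_j$ is the $(j+1)$-th largest of the $r_i$, and it is not repeated.
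\end{proof}

\subsection{Connection coefficients}
We work on the universal cover of $\mathbb C\setminus\{0\}$. By the standard theory of irregular singular points \cite{Ol,Wa}, for each $k\in\frac12\mathbb Z$ there is a unique solution $F_k$ of \eqref{ode} such that, as $y\to\infty$ with $|\arg y-k\pi|<3\pi/4$,
\[
F_k\sim y^{n-1}\quad(k\in\mathbb Z),\qquad F_k\sim y^{-n-\alpha-1}e^{2N(y+t)^2}\quad(k\notin\mathbb Z).
\]
It is entire in $\epsilon$ and continuous in $\alpha$. For two solutions $p$ and $q$, the bracket
\[
[p,q]=\tfrac1{4N}\,y^{\alpha+1}e^{-2N(y+t)^2}(p'q-pq')
\]
is constant. For $k\in\mathbb Z$ and $l=k\pm\frac12$ we have $[F_l,F_k]=1$. Put $\sA_k(p)=[p,F_k]$ and $\sB_l(p)=[F_l,p]$. Then $p=\sA_k(p)F_l+\sB_l(p)F_k$, so $\sA_k(p)$ and $\sB_l(p)$ are the coefficients of the dominant behaviour of $p$ on $\arg y=k\pi$ and on $\arg y=l\pi$. Moreover
\begin{equation}\label{bracket}
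[p,q]=\sA_k(p)\sB_l(q)-\sA_k(q)\sB_l(p).
\end{equation}
With $\omega=e^{\pi i\alpha}$, define the entire functions of $\epsilon$
\begin{gather*}
A_+=\sA_0(u),\qquad A_-=-\omega^{-1}\sA_1(u),\qquad B_\pm=\sB_{\pm1/2}(u),\\
D_+=-\omega\sB_{3/2}(F_{1/2}),\qquad D_-=\sB_{-1/2}(F_{1/2}),\qquad X=\sB_{3/2}(F_0),
\end{gather*}
and put $r=A_-/A_+$. Since $u$ is single-valued, $\sB_{3/2}(u)=B_-$. For real $\epsilon$, the numbers $A_\pm=\pm\lim_{y\to\pm\infty}y^{n+1}wu$ are real, and $B_-=\overline{B_+}$. Since $u\not\equiv0$, no zero of $A_+A_-$ is a zero of $B_+B_-$.

\begin{Lemma}\label{lem:conn}\quad
\begin{itemize}
\item[\rm(a)] The zeros of $A_\pm$ are real and simple, and $r(\epsilon_j)=r_j$.
\item[\rm(b)] $B_--B_+=A_+D_-=A_-D_+$, and $D_+$, $D_-$ have no common zero. In particular $r=D_-/D_+$.
\item[\rm(c)] $A_+D_+(1+\omega Xr)=\omega(X-1)B_-$. At a zero of $B_+$ we have $r=-\omega^{-1}$, and at a zero of $B_-$ we have $X=\omega^{-2}$.
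\item[\rm(d)] If $\alpha=0$, then $X-1=\gamma_0A_+B_-$ and $D_+(1+r)=\gamma_0B_+B_-$, where $\gamma_0\ne0$ does not depend on $\epsilon$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) If $A_\pm(\epsilon)=0$, integration of the derivative of $[u(\cdot;\epsilon'),u(\cdot;\epsilon)]$ over $\mathbb R_\pm$ gives
\[
A_\pm(\epsilon')B_+(\epsilon)=-N(\epsilon'-\epsilon)\int_{\mathbb R_\pm}u(y;\epsilon')u(y;\epsilon)w(y)\,\dd y .
\]
The integrand is $\OO(y^{-2})$ at infinity. Take $\epsilon'=\bar\epsilon$, and then let $\epsilon'\to\epsilon$.

(b) Evaluating $[u,F_{1/2}]$ by \eqref{bracket} with $(k,l)=(0,\frac12)$, $(0,-\frac12)$ and $(1,\frac32)$ gives $-B_+=A_+D_--B_-=A_-D_+-B_-$. If $D_+=D_-=0$, then $F_{-1/2}=F_{1/2}=F_{3/2}$. The function $y^\alpha e^{-2N(y+t)^2}F_{1/2}$ is then single-valued, is $\OO(y^{-n-1})$ at infinity, and is $o(1/y)$ at $0$. By Liouville's theorem it vanishes, which is absurd.

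(c) Let $V=\sA_1(F_0)$. Evaluating $[u,F_0]=A_+$ and $[F_{1/2},F_0]=1$ by \eqref{bracket} with $k=1$ gives
\begin{equation}\label{V}
A_++\omega A_-=-VB_+,\qquad A_++\omega XA_-=-VB_-,\qquad VD_+=\omega(1-X).
\end{equation}
The first two claims follow. By conjugation, $r=-\omega$ at a zero of $B_-$, and the second relation in \eqref{V} then gives $X=\omega^{-2}$.

(d) If $\alpha=0$, then $F_0-\gamma_1u\log y$ is analytic at $0$ for some $\gamma_1$, and $[u,F_0]=A_+$ gives $\gamma_1=-4Ne^{2Nt^2}A_+$. Applying $\sB_{-1/2}$ to $F_0(e^{2\pi i}y)=F_0+2\pi i\gamma_1u$ yields the first identity. The second then follows from \eqref{V}.
\end{proof}

\subsection{The counting function}
Regard $f$ as a function of $y=z-t$. If $p$ solves \eqref{ode}, then $\psi=y^{(1+\alpha)/2}e^{-N(y+t)^2}p$ solves
\begin{equation}\label{schr}
\psi''=(4N^2f+g)\psi,\qquad f=(y+t)^2-1-\frac\epsilon y,\qquad g=\frac{\alpha^2-1}{4y^2}.
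\end{equation}
The function $U=e^{-Ny(y+2t)}u$ satisfies $(y^{\alpha+1}U')'=4N^2y^{\alpha+1}fU$, and therefore
\begin{equation}\label{green}
\overline{U(y)}\,yU'(y)=\int_0^1x^{\alpha+1}\Big(|yU'(xy)|^2+4N^2y^2f(xy)|U(xy)|^2\Big)\dd x,\qquad y\in\mathbb C .
\end{equation}
On the imaginary axis $y=iy_2$ we have
\begin{equation}\label{imag}
y^2f=y_2^2(y_2^2+1-t^2)-iy_2(2ty_2^2+\epsilon).
\end{equation}
If $\Re(y^2f)>0$ along a ray from $0$, then $|U|$ increases along it by \eqref{green}, and cannot tend to $0$. Applied to the positive imaginary and real axes, this gives
\begin{equation}\label{signs}
B_+\ne0\ \ \mbox{if } |t|<1 \mbox{ and }\Im\epsilon\ge0,\qquad\qquad \epsilon_{n-1}>0\ \ \mbox{if }t\ge1 .
\end{equation}
Now let $\epsilon$ be real, with $\epsilon>0$ if $t\ge1$. By \eqref{imag}, the real or the imaginary part of \eqref{green} shows that $u$ has no zero on the imaginary axis. Also $B_+\neq0$, since otherwise $B_-=0$, and $A_+A_-=0$ by Lemma~\ref{lem:conn}(b). Starting from $\arg u(0)=0$, we obtain a continuous function
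\[
\Theta(\epsilon)=\frac n2+\frac1\pi\lim_{y_2\to+\infty}\arg u(iy_2;\epsilon),\qquad\mbox{which satisfies}\quad e^{-2\pi i\Theta}=-B_-/B_+ .
\]

\begin{Lemma}\label{lem:count}
For such $\epsilon$, $A_+A_-=0$ if and only if $\Theta=j+\frac12$ with $j\in\mathbb Z$. If $0\le j<n$, then $\Theta=j+\frac12$ holds exactly at $\epsilon=\epsilon_j$. If $j<0$, then $A_+=0$ and $A_-\ne0$.
\end{Lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:conn}(b). If $A_-=0$, then $u\sim B_+y^{n-1}$ in the left half-plane, and by the argument principle $u$ has $\Theta-\frac12$ zeros there. This gives $\Theta(\epsilon_j)=j+\frac12$ and the last claim. Similarly, if $A_+=0$, then $u$ has $n-\frac12-\Theta$ zeros in the right half-plane. So if $0\le j<n$, then $u$ has fewer than $n$ zeros on a half-line where it grows polynomially. By (S), $u$ is one of the $p_i$.
\end{proof}

\section{Rescaling and WKB analysis}\label{sec:wkb}

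\subsection{Rescaling}
To include $t$ near $\pm1$, we introduce a scale $\rho>0$. We replace $y$ by $\rho y$, divide $f$ by $\rho$, and put $t^2-1=\rho\beta$, $\epsilon=\rho^2E$ and $M=N\rho^{3/2}$. Equation \eqref{schr} becomes
\begin{equation}\label{scaled}
\psi''=(4M^2f+g)\psi,\qquad f=\rho y^2+2ty+\beta-E/y .
\end{equation}
When describing contours we keep the names $a\le b\le0\le c$ for the zeros of $yf$.

Let $\mathcal K$ be the closure of the set of points $(\rho,t,\beta,E)$ with $-1<t\le T$, $0\le\epsilon\le\epsilon_c$ and $\rho=|1-t^2|+\sqrt\epsilon>0$. For this $\rho$, $M$ is given by \eqref{M}. The set $\mathcal K$ is compact because $|\beta|+\sqrt E=1$. This normalisation plays no other role in the local analysis. If $\rho=0$, then either $t=1$ and $a=-\infty$, or $t=-1$ and $c=+\infty$. A point of $\mathcal K$ is \emph{regular} if $a<b<0<c$. Otherwise it is of one of three types:
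\[
\mbox{(I)}\ \ a=b;\qquad\quad \mbox{(II)}\ \ E=0,\ \beta<0,\ \mbox{so }b=0;\qquad\quad\mbox{(III)}\ \ E=0,\ \beta>0,\ \mbox{so }c=0 .
\]
A \emph{chart} at a point of $\mathcal K$ consists of all nearby real $(\rho,t,\beta)$ with $\rho>0$ and $t^2-1=\rho\beta$, together with a small complex disc for $E$. We shrink charts without comment. Estimates in a chart hold for $M\ge M_0$, uniformly in these parameters and locally uniformly in $\alpha>-1$. By compactness, finitely many charts suffice, and every point of $\mathcal K$ lies well inside one of them. We write $C$ and $\kappa$ for large and small positive constants.

We put $\iota=1$ if $t>0$ at the centre of the chart, and $\iota=0$ otherwise. An analytic function \emph{has an expansion} on a disc if, for every $m$, it equals $\sum_{k=-1}^{m-1}h_kM^{-k}+\OO(M^{-m})$ with uniformly bounded analytic $h_k$ that do not depend on $n$.

\subsection{Expansions of the connection coefficients}
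Let $\cP=2M\sqrt f+(2M)^{-1}P_1+(2M)^{-3}P_3+\cdots$ be the formal series for which $\cP^{-1/2}\exp(\pm\int\cP\,\dd y)$ solve \eqref{scaled}. Each $P_k/\sqrt f$ is rational, and up to an exact derivative
\begin{equation}\label{P1}
P_1=\frac g{2\sqrt f}+\frac{f''}{48f^{3/2}} .
\end{equation}
Call a path \emph{admissible} if it stays away from $0$ and from the zeros of $f$, if $\Re(\sqrt f\,\dd y)\ge\kappa|\sqrt f\,\dd y|$ along it for a continuous branch of $\sqrt f$, and if its unbounded ends are half-lines on which $|f|\ge\kappa|y|$ and $f^{(k)}=\OO(fy^{-k})$ for all $k$. We use the Liouville--Green theorem \cite[Chapter~10]{Ol} in the following form. For each admissible path and each $m$, there are solutions such that, uniformly on the path,
\begin{equation}\label{LG}
\psi_\pm=\cP^{-1/2}\exp\Big({\pm}\int\cP\,\dd y\Big)\big(1+\OO(M^{-m})\big),\qquad \psi_\pm'/\psi_\pm=\pm2M\sqrt f\big(1+\OO(M^{-1})\big),
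\end{equation}
where $\cP$ is truncated at a sufficiently high order.

The ends used below are vertical half-lines, and the positive real axis in charts of type III. Far out on them $f=y(\rho y+2t)+\OO(1)$ and $|\rho y+2t|\asymp1+\rho|y|$, and they are admissible uniformly in the chart, also as $\rho\to0$. It is therefore enough to check admissibility at the centre of a chart.

Below, $\oint_I$ is a clockwise integral around $I$, with the branch of $\sqrt f$ that is positive on the upper side of $(b,0)$ for regular real parameters. The residue at infinity gives $\oint_{[a,b]}\cP\,\dd y=2\pi iN-\oint_{[0,c]}\cP\,\dd y$. We use this when $\iota=1$, so that all closed contours are fixed and bounded. The sign $\simeq$ means equality to all orders in $1/M$.

\begin{Proposition}\label{prop:wkb}\quad
\begin{itemize}
\item[\rm(a)] In a regular chart or a chart of type {\rm II}, $D_+D_-\ne0$, and $R=\log r\simeq\oint_{[b,0]}\cP\,\dd y$. In a chart of type {\rm III}, $D_+\neq0$.
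\item[\rm(b)] In a regular chart or a chart of type {\rm I}, $\Theta$ extends analytically, and $2\pi i\Theta\simeq\oint_{[a,b]}\cP\,\dd y$.
\item[\rm(c)] In a chart of type {\rm III}, $X=-e^{-2\pi i\widetilde\Theta}$ with $\widetilde\Theta$ analytic and $2\pi i\widetilde\Theta\simeq\oint_{[a,b]}\cP\,\dd y$. If $\epsilon_j$ lies in the chart, then $\widetilde\Theta(\epsilon_j)=j+\frac12$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) A vertical line is admissible if $f\notin[0,\infty)$ on it. For $y=y_1+iy_2$ we have $\Im f=y_2(2\rho y_1+2t+E/|y|^2)$. Where the bracket vanishes, $\Re f=(yf)'(y_1)-\rho y_2^2$. So the line $\Re y=y_1$ is admissible if $f(y_1)<0$ and if either $(yf)'(y_1)<0$ or the bracket is positive. This holds for $y_1$ slightly less than $b$. Except in type III, it also holds for small $y_1>0$, since either $\beta<0$ or $t\ge1$.

Orient these lines downwards. On each of them $F_{1/2}$ corresponds to a multiple of $\psi_+$. Its dominant coefficient at the lower end is $D_-$ for the right line and $\sB_{3/2}(F_{1/2})$ for the left line, so these coefficients do not vanish. The dominant behaviour of $\psi$ there contains the factor $y^{N-1/2}$, and $\arg y$ is larger by $2\pi$ on the left line. The approximations \eqref{LG} along the two lines differ by the factor $\exp\oint_{[b,0]}\cP\,\dd y$. To all orders, this factor thus equals
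\[
\frac{D_-}{e^{2\pi i(N-1/2)}\sB_{3/2}(F_{1/2})}=\frac{D_-}{D_+}=r .
\]

(b) Here $E>0$ at the centre, and $y^2f\sim-Ey$ near $0$. Fix a small $y_0<0$. Consider the two paths that run from $y_0$ to $2y_0$, continue along the spirals $2y_0e^{(2\mp i)x}$, $0\le x\le\pi/2$, and then follow the imaginary axis to $\pm i\infty$. They are admissible: on the spirals because $\frac\pi4+\arctan\frac12<\frac\pi2$, and on the axis by \eqref{imag}.

Let $\psi$ correspond to $u$. By \eqref{green}, $\Re(y\psi'/\psi)>0$ at $y_0$. By \eqref{LG}, the $\psi_-$ component of $\psi$ at $y_0$ is therefore at most $C$ times its $\psi_+$ component. From $2y_0$ onwards it is exponentially small in comparison.

Follow the two paths from $i\infty$ through $2y_0$ to $-i\infty$, and close the contour by a large semicircle on the left. It surrounds $[a,b]$ clockwise, so $\log\cP^{-1/2}$ increases by $\pi i$. The approximation to $y^{1-n}u$ given by \eqref{LG} is asymptotically constant on the semicircle. Hence the increment of $\log(y^{1-n}u)$ from $i\infty$ to $-i\infty$ is $\simeq\pi i-\oint_{[a,b]}\cP\,\dd y$.

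For real $E$, \eqref{green} shows that $u$ has no zero in a small left half-disc about $0$, since the integrand stays in a sector of opening less than $\pi$. We can then deform the path to the imaginary axis, indented to the left of $0$. There the increment is $\pi i-2\pi i\Theta$.

(c) At the centre, $f=\rho y^2+2ty+\beta$ is positive on $(b,\infty)$, and $\Im f<0$ when $\Re y>b$ and $\Im y<0$. Take the path that comes from $+\infty$ along the real axis, makes a shallow detour above $0$, leaves the axis at a point of $(b,0)$ in the direction $-1-i$, and soon turns vertically downwards. It is admissible, and $F_0$ corresponds to a multiple of $\psi_+$ on it. As in (b), the increment of $\log(y^{1-n}F_0)$ along it is $\simeq\pi i-\oint_{[a,b]}\cP\,\dd y$. This increment is a logarithm of $X$, and we call it $\pi i-2\pi i\widetilde\Theta$.

At $\epsilon=\epsilon_j$ we have $E>0$ by \eqref{signs}. By \eqref{green}, $p_j$ has no zero in $(b,0)$. The path, closed by a large arc, thus surrounds exactly the $j$ negative zeros of $p_j$, and the increment is $-2\pi ij$.
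\end{proof}

In their charts, $R$, $\Theta-\iota N$ and $\widetilde\Theta-N$ thus have expansions, with leading terms $N\Lambda$ or $N(\Omega-\iota)$. The $E$-derivatives of these terms have exact order $M$. So $R$, $\Theta$ and $\widetilde\Theta$ are conformal coordinates, ranging over discs of radius $\asymp M$. We write
\[
R=\cR(\Theta),\qquad\Theta=\cT(R),\qquad\mbox{so that}\quad\log r_j=\cR(j+\tfrac12).
\]

\subsection{The first correction}
Let
\[
J=\frac1{24}\log\Delta+\frac{1-3\alpha^2}{12}\log\epsilon,\qquad \cR_0(x)=N\Lambda-\frac{\dd J}{\dd x},\qquad \cT_0(\ell)=N\Omega+\frac{\dd J}{\dd\ell},
\]
where the variable is $x=N\Omega$ in $\cR_0$ and $\ell=N\Lambda$ in $\cT_0$.

\begin{Proposition}\label{prop:reg}
In a regular chart, $\cR=\cR_0+\OO(M^{-3})$ and $\cT=\cT_0+\OO(M^{-3})$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:wkb}, $R=N\Lambda+\Lambda_1/N+\OO(M^{-3})$ and $\Theta=N\Omega+\Omega_1/N+\OO(M^{-3})$. In unscaled variables, $\Lambda_1=\frac12\oint_{[b,0]}P_1\dd y$ and $\Omega_1=\frac1{4\pi i}\oint_{[a,b]}P_1\dd y$. It suffices to show that $\Omega_1\partial_\epsilon\Lambda-\Lambda_1\partial_\epsilon\Omega=\partial_\epsilon J$.

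The form $\varpi=\partial_\epsilon\sqrt f\,\dd y=-\dd y/(2y\sqrt f)$ is holomorphic on the elliptic curve of $\sqrt f$. Its periods around $[b,0]$ and $[a,b]$ are $K_1$ and $-iK_2$. Riemann's bilinear relation gives
\[
\Omega_1\partial_\epsilon\Lambda-\Lambda_1\partial_\epsilon\Omega=-\sum\operatorname{Res}\Big(\int\varpi\Big)P_1\,\dd y .
\]
By \eqref{P1}, the residue at the branch point $y=0$ is $(3\alpha^2-2)/(12\epsilon)$. At a zero $y_*$ of the cubic $q=yf$ we have $\partial_\epsilon y_*=1/q'(y_*)$, and the residue is
\[
-\frac{f''(y_*)}{24\,y_*f'(y_*)^2}=-\frac1{24}\,\partial_\epsilon\log\frac{q'(y_*)}{y_*^2}.
\]
There are no other poles. Since $\prod q'(y_*)=-\Delta$ and $\prod y_*=\epsilon$, the claim follows.
\end{proof}

\section{Analysis near the critical values}\label{sec:crit}

In a chart of type I, II or III, one of the two expansions is missing. We remove the zeros and poles of the corresponding function exactly, by Gamma functions of the other one. We then continue the expansion from a nearby regular point by Lemma~\ref{lem:prop}. This requires a crude bound.

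\begin{Lemma}\label{lem:crude}
On the disc of any chart, $\log|r|$ and $\log|B_-/B_+|$ have $L^1$ norm $\OO(M)$. In type {\rm III} the same holds for $\log|1+\omega Xr|$.
\end{Lemma}

\begin{proof}
Fix a regular real value $E_1$ in the disc, and a large $y_*>0$. Each $W\in\{B_\pm,D_\pm\}$ is, up to a factor independent of $E$, the Wronskian of two solutions of \eqref{scaled} that correspond to two of $u$, $F_{\pm1/2}$, $F_{3/2}$. Normalise the solution corresponding to $u$ as $y^{(1+\alpha)/2}U$. Normalise the one corresponding to $F_l$, by a factor independent of $E$, to equal $1$ at $y_*e^{\pi il}$ when $E=E_1$.

For bounded $E$, these solutions and their derivatives are $\OO(e^{CM})$ on $|y|=y_*$, $|\arg y|\le2\pi$. For $U$ this follows by Picard iteration, which gives the majorant $\sum_k(CM^2|y|)^k/(k!\,(\alpha+1)_k)$. For $F_l$ it follows from \eqref{LG} on the half-line beyond $y_*e^{\pi il}$, where $\partial_E\sqrt f=\OO(|y|^{-3/2})$, and from Gronwall's inequality on the circle.

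At $E=E_1$, the two solutions respectively grow and decay along one of the paths of Proposition~\ref{prop:wkb}(a) or (b). At a fixed point of that path both are at least $e^{-CM}$ in modulus; for $u$ we use $|U(y_0)|\ge1$. By \eqref{LG}, their Wronskian is at least $e^{-CM}$.

Thus $\log|W(E)/W(E_1)|$ is subharmonic, is at most $CM$, and vanishes at $E_1$. Its $L^1$ norm on a smaller disc is then $\OO(M)$. The first claim follows, since $\log|r(E_1)|=\OO(M)$ and $|B_-(E_1)|=|B_+(E_1)|$. In type III the same argument applies to $W=D_++\omega XD_-$, because $|X|\le e^{CM}$ in the disc and $|Xr|\ge2$ at $E_1$.
\end{proof}

For $\ell=2\pi\nu$ and $x>0$, put
\begin{gather*}
\gamma(\ell)=\frac1{2\pi i}\log\frac{\Gamma(\frac{1+\alpha}2+i\nu)}{\Gamma(\frac{1+\alpha}2-i\nu)},\qquad \gamma_\infty(\ell)=\frac{\nu\log\nu-\nu}\pi+\frac\alpha4+\frac{1-3\alpha^2}{12\ell},\\
\Sigma_\alpha(x)=2x\log x-2x+\log2\pi+\frac{3\alpha^2-1}{12x}.
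\end{gather*}
By Stirling's series, $\gamma=\gamma_\infty+\OO(\ell^{-3})$ and $\log\big[\Gamma(x+\frac{1-\alpha}2)\Gamma(x+\frac{1+\alpha}2)\big]=\Sigma_\alpha(x)+\OO(x^{-3})$ at $+\infty$. Define
\[
\cR_{\rm I}(x)=\cR_0(x)-\tfrac12\Sigma_0(x),\qquad \cT_{\rm II}=\cT_0-\gamma_\infty,\qquad \cR_{\rm III}(x)=\cR_0(x)+\Sigma_\alpha(N-x).
\]

\begin{Proposition}\label{prop:crit}
In charts of type {\rm I}, {\rm II} and {\rm III} respectively, for $\epsilon_j$ in the chart and for complex $|\ell|\le\kappa M$,
\begin{align}
\log r_j&=\log j!+\cR_{\rm I}(j+\tfrac12)+\OO(M^{-3}),\label{I}\\
\cT(\ell)&=\gamma(\ell)+\cT_{\rm II}(\ell)+\OO(M^{-3}),\label{II}\\
\log r_j&=-\log\big[\Gamma(n-j)\Gamma(n-j+\alpha)\big]+\cR_{\rm III}(j+\tfrac12)+\OO(M^{-3}).\label{III}
\end{align}
The error term in \eqref{II} is analytic. Each of the functions
\[
\cR_{\rm I}(x)+x\log M,\qquad \cT_{\rm II}(\ell)-\iota N+\frac{\ell\log M}{2\pi^2},\qquad \cR_{\rm III}(x)-2(N-x)\log M
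\]
has the form $Mh+\mathrm{const}+M^{-1}\tilde h$. Here $h$ and $\tilde h$ are bounded analytic functions, on a fixed disc about $0$, of $x/M$, $\ell/M$ and $(N-x)/M$ respectively.
\end{Proposition}

\begin{proof}
We first show that in the three cases the functions
\begin{equation}\label{units}
\frac r{\Gamma(\Theta+\frac12)},\qquad B_\pm\,\Gamma\Big(\frac{1+\alpha}2\pm\frac R{2\pi i}\Big),\qquad \Big(r+\frac1{\omega X}\Big)\Gamma\Big(\xi+\frac{1-\alpha}2\Big)\Gamma\Big(\xi+\frac{1+\alpha}2\Big)
\end{equation}
are analytic and have no zeros, where $\xi=N-\widetilde\Theta$.

\emph{Type {\rm I}.} By Lemmas~\ref{lem:conn}(a) and \ref{lem:count}, $r$ has no zeros in the chart, and its poles are simple and lie exactly at $\Theta=-\frac12,-\frac32,\dots$.

\emph{Type {\rm II}.} By Lemma~\ref{lem:conn}(c), the zeros of $B_+$ lie among the points $E_m(\alpha)$ at which $R=-\pi i(2m+1+\alpha)$, $m\in\mathbb Z$. Keep $n$, $t$, $\rho$ fixed and move $\alpha$ to $0$. The points $E_m(\alpha)$ with $|m|\le\kappa M$ move continuously and remain distinct. By Hurwitz's theorem, the order of vanishing of $B_+$ at $E_m(\alpha)$ does not depend on $\alpha$.

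For $\alpha=0$, Lemma~\ref{lem:conn}(d) and $D_+\ne0$ show that $B_+B_-$ has a simple zero at each $E_m$. Now $\Im R$ has the sign of $\Im E$. By \eqref{signs} and its conjugate, this zero belongs to $B_+$ exactly when $m\ge0$. This proves the claim for $B_+$, and the claim for $B_-$ follows by conjugation.

\emph{Type {\rm III}.} Since $D_+\ne0$, every zero of $A_+$ in the chart is a zero of $A_-$. At such a zero $u$ grows polynomially in all directions, so the zero is some $\epsilon_j$. By Lemma~\ref{lem:count} and Proposition~\ref{prop:wkb}(b), some $\epsilon_j$ lies near any fixed regular point of the chart. All later ones lie in $(0,\epsilon_j)$, by \eqref{signs}. So by Proposition~\ref{prop:wkb}(c), in a smaller chart the zeros of $A_+$ are exactly the points where $\xi+\frac{1-\alpha}2$ is a positive integer.

We have $X=\exp\big(2\pi i(\xi+\frac{1-\alpha}2)\big)$. Hence $\Gamma(\xi+\frac{1-\alpha}2)(X-1)/A_+$ is analytic and has no zeros. By Lemma~\ref{lem:conn}(c), the zeros of $B_-$ lie among the points where $\xi+\frac{1+\alpha}2=m\in\mathbb Z$. As in type II, the order of vanishing at each of them does not depend on $\alpha$. For $\alpha=0$, Lemma~\ref{lem:conn}(d) shows that it is $1$ for $m\le0$ and $0$ for $m>0$. The claim now follows from $r+(\omega X)^{-1}=(X-1)B_-/(XA_+D_+)$.

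\emph{Continuation.} Consider the following three analytic functions:
\begin{itemize}
\item the logarithm of the first function in \eqref{units}, plus $\Theta\log M$, in the coordinate $\Theta/M$;
\item $2\pi i\big(\Theta-\iota N-\gamma(R)+R\log M/(2\pi^2)\big)$, in the coordinate $R/M$;
\item the logarithm of the third function in \eqref{units}, minus $2\xi\log M$, in the coordinate $\xi/M$.
\end{itemize}
The second extends analytically from the real axis because $e^{-2\pi i\Theta}=-B_-/B_+$. By Lemma~\ref{lem:crude} and Stirling's formula, their real parts have $L^1$ norm $\OO(M\log M)$.

On a small disc about a regular point, each of them has an expansion, by Proposition~\ref{prop:wkb} and Stirling's series. In type III we use here that $\widetilde\Theta\simeq\Theta$ and that $1/(Xr)$ is exponentially small. By Proposition~\ref{prop:reg}, the terms down to order $M^{-2}$ are the ones stated. By Lemma~\ref{lem:prop}, these terms continue analytically, and the expansions hold on the whole disc.

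Finally, at a point $\epsilon_j$ of a chart of type III we have $X=1$, and the formula just obtained gives $\log|r_j+\omega^{-1}|=N\Lambda+\OO(1)\ge\kappa M$. So $\omega^{-1}$ can be dropped, which gives \eqref{III}.
\end{proof}

\section{Asymptotics for the Hankel determinant}\label{sec:sum}

\subsection{Proof of Theorem \ref{Th1}}
As functions of $x=N\Omega$, let $Q=\exp(\dd\Lambda/\dd\Omega)=e^{-2\pi K_1/K_2}$ and
\[
\Psi(x)=N^2\int_0^{x/N}\Lambda\,\dd\Omega-J-\frac{\log Q}{24}+\tfrac12\cE_0(x)+\cE_\alpha(N-x).
\]
Put $Q_j=r_j/r_{j-1}$ for $0<j<n$, and $Q_j=0$ for all other integers $j$.

\begin{Lemma}\label{lem:tel}
In a chart not of type {\rm II}, we have $Q\le e^{-\kappa}$ and $Q'=\OO(M^{-1})$. For $\epsilon_j$ in the chart,
\[
\log r_j=\Psi(j+1)-\Psi(j)+\OO(M^{-3})=N\Lambda\big|_{x=j+1/2}+\OO(1),\qquad Q_j=Q(j)+\OO(M^{-1}).
\]
\end{Lemma}

\begin{proof}
We use $\phi(x+\frac12)-\phi(x-\frac12)=\phi'(x)+\frac1{24}\phi'''(x)+\OO(\sup|\phi^{(5)}|)$. Except in type I we have $x\ge\kappa M$, and except in type III we have $N-x\ge\kappa M$. The corresponding terms $\cE$ then have increments $\OO(M^{-3})$, and we drop them from $\Psi$.

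In a regular chart, $\Psi'=\cR_0-\frac1{24}(N\Lambda)''$, and all claims follow from Proposition~\ref{prop:reg}. In types I and III, with $h$ as in Proposition~\ref{prop:crit}, direct differentiation gives
\begin{gather*}
\big(\Psi-\log G(1+x)\big)'=\cR_{\rm I}-\frac{h''}{24M},\qquad Q=\frac xM\,e^{h'},\\
\big(\Psi-\log[G(1+n-x)G(1+n-x+\alpha)]\big)'=\cR_{\rm III}-\frac{h''}{24M},\qquad Q=\frac{(N-x)^2}{M^2}\,e^{-h'} .
\end{gather*}
The claims now follow from \eqref{I}, \eqref{III} and $G(1+x)=\Gamma(x)G(x)$.
\end{proof}

\begin{Lemma}\label{lem:tail}
If $M$ in \eqref{M} is large, then an interval of length $l$ contains $\OO(l+M^2)$ of the numbers $\log r_j$.
\end{Lemma}

\begin{proof}
Since $Q_j<1$ for all $j$, it suffices to show that $Q_j\le e^{-\kappa}$ with $\OO(M^2)$ exceptions. Suppose first that $N|1-t^2|^{3/2}\ge M_0$. Then the charts cover all $\epsilon_j\ge0$. Negative $\epsilon_j$ occur only if $|t|<1$, and they are covered by the symmetry $(t,\epsilon_j,r_j)\mapsto(-t,-\epsilon_{n-1-j},1/r_{n-1-j})$. By Lemma~\ref{lem:tel}, exceptions occur only in type II. There $\rho\asymp1-t^2$, and \eqref{II} shows that there are $\OO(M\log M)$ of them.

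If $N|1-t^2|^{3/2}<M_0$, then $t$ is close to $1$. The charts cover all $\epsilon$ down to a regular point at which $N\rho^{3/2}=2M_0$. At that point $N-\Theta=\OO(1)$, so only $\OO(1)$ indices remain.
\end{proof}

Let $k\ge1$ satisfy the hypothesis of Theorem~\ref{Th1}. The points with $N\Omega\le k$ lie in a compact subset of $\mathcal K$ with no point of type II. A chart with parameter $M'$ contains $\OO(M')$ indices, and a bounded number of charts covers a range of $\epsilon$ on which \eqref{M} doubles. Summing over $j<k$ in Lemma~\ref{lem:tel}, we get
\begin{equation}\label{prod}
\log(r_0\cdots r_{k-1})=\Psi(k)-\Psi(0)+\OO(M^{-2}).
\end{equation}
By \eqref{fact}, $Z_{n,k}/(Z_{n,0}\,r_0\cdots r_{k-1})$ is the constant term in $z$ of
\[
\prod_{m\ge0}(1+zQ_k\cdots Q_{k+m})(1+z^{-1}Q_{k-1}\cdots Q_{k-m}).
\]
For $|j-k|\le\kappa M$, Lemma~\ref{lem:tel} gives $Q_j=Q(k)+\OO((1+|j-k|)/M)$, also when $j\le0$ or $j\ge n$. So for $m\le\kappa M$, the two coefficients in the $m$-th factor differ from $Q(k)^{m+1}$ and $Q(k)^m$ by $\OO((1+m^2)e^{-\kappa m}/M)$. By Lemma~\ref{lem:tail}, the remaining coefficients have an exponentially small sum. Integrating over $|z|=1$ and using Jacobi's triple product, we obtain
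\begin{equation}\label{ek}
\frac{Z_{n,k}}{Z_{n,0}}=\frac{r_0\cdots r_{k-1}}{\prod_{m\ge1}(1-Q(k)^m)}\big(1+\OO(M^{-1})\big).
\end{equation}

Let $\eta(\tau)=e^{\pi i\tau/12}\prod_{m\ge1}(1-e^{2\pi im\tau})$. The squares of the theta constants $\theta_2$, $\theta_3$, $\theta_4$ at $\tau$ equal $K_1/\pi$ times $\sqrt{(t-b)(c-a)}$, $\sqrt{(t-a)(c-b)}$ and $\sqrt{(b-a)(c-t)}$, in the notation of Section~2. Since $2\eta^3=\theta_2\theta_3\theta_4$,
\begin{equation}\label{eta}
\eta(\tau)^{24}=2^{-8}(K_1/\pi)^{12}\epsilon^2\Delta,\qquad \eta(-1/\tau)^{24}=2^{-8}(K_2/\pi)^{12}\epsilon^2\Delta .
\end{equation}
We have $Q=e^{-2\pi i/\tau}$, so \eqref{eta} shows that $e^\Psi/\prod(1-Q^m)$ is a constant multiple of $\cZ$. With the proof of Lemma~\ref{lem:tel}, this gives the analytic continuation of $\cZ$. By \eqref{prod} and \eqref{ek},
\[
\frac{Z_{n,k}}{Z_{n,0}}=\frac{\cZ(k)}{\cZ(0)}\big(1+\OO(M^{-1})\big).
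\]
As $x\to0$, we have $K_2\to\pi/\sqrt{(t-\bar b)(\bar c-\bar b)}$, $\Delta/\Omega\sim4\pi(\bar c-\bar b)^3/K_2$, and $\frac12\cE_0(x)=\frac1{12}\log x-\zeta'(-1)+o(1)$. Hence $\cZ(0)=e^{\cE_\alpha(N)}=1+\OO(N^{-2})$. This proves the theorem, for $k=0$ as well.\qed

\subsection{Proof of Theorem \ref{Th2}(1) and (3)}
Let $x=N\Omega$. For $0\le k<n$ and $|k-x|\le\kappa M$, \eqref{ek} gives $Z_{n,k+1}/Z_{n,k}\asymp r_k$. By Lemma~\ref{lem:tel} and the choice of $\epsilon$,
\[
\log(sr_k)\le C-\kappa(k-x)\quad(k\ge x),\qquad \log(sr_k)\ge\kappa(x-k)-C\quad(k\le x-1).
\]
In this range the terms $s^kZ_{n,k}$ are therefore $\OO(e^{-\kappa(k-x)^2})$ relative to the largest one. Beyond it they decrease geometrically, because the coefficients of the real-rooted polynomial \eqref{fact} are log-concave. Thus the terms with $|k-x|>\log M$ are negligible. Theorem~\ref{Th1}, with $\delta/2$ in place of $\delta$, applies to the other terms and gives \eqref{part1}.

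Under the hypothesis of (3), only regular charts are needed near $x$. Taylor's formula gives
\[
s^k\cZ(k)=s^x\cZ(x)\exp\Big({-}\pi\frac{K_1}{K_2}(k-x)^2+\OO\Big(\frac{1+|k-x|^3}M\Big)\Big).
\]
By Poisson summation, $\sum_ke^{-\pi K_1(k-x)^2/K_2}=(K_2/K_1)^{1/2}\theta(x;\tau)$. Also $\int_0^\Omega\Lambda\,\dd\Omega-\lambda\Omega=\int_\lambda^{\lambda_c}\Omega\,\dd\Lambda$, and the terms $\cE$ in \eqref{Z} are $\OO(M^{-2})$. This gives \eqref{part3}.\qed

\subsection{Proof of Theorem \ref{Th2}(2)}
Let $S(\ell)=\sum_j\log(1+r_je^{-\ell})$. By \eqref{fact}, the left-hand side of \eqref{part2} is $S(N\lambda)-S(0)$. As a function of $\ell=N\Lambda=2\pi\nu$, put
\[
\Xi(\ell)=-N^2\int_0^{\ell/N}\Omega\,\dd\Lambda-J+\log\frac{\theta(N\Omega;\tau)}{\eta(\tau)}+\mathcal G(\nu)-\sigma\log\nu .
\]
As $\epsilon\to0$, we have $K_1\to\pi/\sqrt{1-t^2}$, $\Delta\to4(1-t^2)^2$ and $\Lambda\sim2K_1\epsilon$. By \eqref{eta}, the main term in \eqref{part2} is therefore $\Xi(N\lambda)-\Xi(0+)$.

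Only regular charts and charts of type II are needed. We claim that, for $\ell,\ell'>0$ well inside the range of $R$ in such a chart,
\begin{equation}\label{claim}
S(\ell)-S(\ell')=\Xi(\ell)-\Xi(\ell')+\OO(M^{-1}).
\end{equation}
The interval $[0,N\lambda]$ is covered by a bounded number of charts for each dyadic range of $M\ge N(1-t^2)^{3/2}$. The errors thus form a geometric series, and \eqref{claim} implies \eqref{part2}.

\medskip\noindent\textbf{Reduction to two integrals.}
Let $\mathcal V=e^{-2\pi i\cT}$. For $z$ in the range of $R$ with $\Im z\ge0$, we have
\begin{equation}\label{Vbound}
|\mathcal V(z)|\le e^{-\kappa\Im z},\qquad\mbox{and in type II}\quad|\mathcal V(z)|\le\big(C(1+|z|)/M\big)^{\Im z/\pi}.
\end{equation}
In a regular chart this holds because $\Re\cT'\le-\kappa$. In type II, $\cT-\gamma$ is real on the real axis and has derivative $-\log M/(2\pi^2)+\OO(1)$. With $z=2\pi(\nu+ip)$, the recurrence for $\Gamma$ and Stirling's formula give
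\[
|e^{-2\pi i\gamma(z)}|=\left|\frac{\Gamma(\frac{1+\alpha}2+p+i\nu)}{\Gamma(\frac{1+\alpha}2-p+i\nu)}\right|\le\big(C(1+|z|)\big)^{2p}.
\]
This proves the second bound in \eqref{Vbound}, which implies the first in a small chart. In particular $\cT$ is decreasing on the real axis.

Let $\mathcal N(x)=\#\{j:\log r_j>x\}$ and $\phi(x)=(1+e^{\ell-x})^{-1}-(1+e^{\ell'-x})^{-1}$. Then $S(\ell)-S(\ell')=\int_{\mathbb R}\phi\,\mathcal N\,\dd x$. Take a real segment $I$ in the range of $R$ that contains $\ell$ and $\ell'$ at distance at least $\kappa M$ from its ends. By Lemma~\ref{lem:count} and the monotonicity of the $r_j$, almost everywhere on $I$
\[
\mathcal N=\lfloor\cT+\tfrac12\rfloor=\cT+\tfrac1\pi\Im\log(1+\mathcal V).
\]
By Lemma~\ref{lem:tail}, the integral of $\phi\,(\mathcal N-\iota N)$ outside $I$ is exponentially small. Up to such errors, $S(\ell)-S(\ell')=I_1+I_2$, where
\[
I_1=-\iota N(\ell-\ell')+\int_I\phi\,(\cT-\iota N)\,\dd x,\qquad I_2=\frac1\pi\Im\int_I\phi\log(1+\mathcal V)\,\dd x .
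\]

\medskip\noindent\textbf{The integral $I_1$.}
Let $\chi(x)=1/(4\cosh^2\frac x2)$. This is an even probability density with variance $\pi^2/3$, and $\phi(x)=-\int_{\ell'}^\ell\chi(x-x')\,\dd x'$. So $I_1=-\int_{\ell'}^\ell\chi*\cT$, up to exponentially small truncation errors. In a regular chart, Taylor's formula gives
\[
\chi*\cT=\cT_0+\tfrac{\pi^2}6(N\Omega)''+\OO(M^{-3}).
\]
In type II, let $\mathcal F(\ell)=\log[G(1+\frac\alpha2+i\nu)G(1+\frac\alpha2-i\nu)]$. This function is analytic for $|\Im\ell|\le\pi$, and $\mathcal F(\ell+\pi i)-\mathcal F(\ell-\pi i)=-2\pi i\gamma(\ell)$. Integrating $\mathcal F(z)/(4\sinh^2\frac{z-\ell}2)$ around this strip gives $\chi*\gamma=-\mathcal F'$. We apply Taylor's formula to $\cT_{\rm II}$ in \eqref{II}. Its leading part has second derivative $(N\Omega)''-1/(2\pi^2\ell)$, so
\begin{align*}
\chi*\cT&=\cT_0+\tfrac{\pi^2}6(N\Omega)''-\mathcal F'-\gamma_\infty-\tfrac1{12\ell}+\OO(M^{-3})\\
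&=\cT_0+\tfrac{\pi^2}6(N\Omega)''-\tfrac{\dd}{\dd\ell}\big(\mathcal G(\nu)-\sigma\log\nu\big)+\OO(M^{-3}).
\end{align*}
The last derivative is $\OO(\ell^{-3})$ for large $\ell$, so this formula holds in regular charts too. Since $(N\Omega)'=i\tau/2\pi$, we obtain
\begin{equation}\label{I1}
I_1=\Big[-N^2\int_0^{\ell/N}\Omega\,\dd\Lambda-J-\frac{\pi i\tau}{12}+\mathcal G(\nu)-\sigma\log\nu\Big]_{\ell'}^{\ell}+\OO(M^{-2}).
\end{equation}

\medskip\noindent\textbf{The integral $I_2$.}
Complete $I$ to a rectangle in the upper half-plane whose height is $\asymp M$ and belongs to $2\pi\mathbb Z$. By \eqref{Vbound} and the decay of $\phi$, the three new sides contribute exponentially small terms. With $y_m=(2m+1)\pi$, the function $\phi$ has residue $1$ at $\ell+iy_m$ and residue $-1$ at $\ell'+iy_m$. Hence, up to exponentially small terms,
\[
I_2=\Big[\sum_m\log|1+\mathcal V(\ell+iy_m)|^2\Big]_{\ell'}^\ell,
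\]
where the sum is over the poles in the rectangle. Let $\mathfrak q=e^{\pi i\tau}=\exp(2\pi^2(N\Omega)')$, which is at most $e^{-\kappa}$. We have
\begin{equation}\label{Vm}
\mathcal V(\ell+iy_m)=e^{-2\pi iN\Omega}\mathfrak q^{2m+1}+\OO\big(y_m^2e^{-\kappa m}/M\big).
\end{equation}
In a regular chart this follows from Taylor's formula and \eqref{Vbound}.

In type II we have $\mathfrak q\le C\ell/M$, so both $\mathcal V(\ell+iy_m)$ and $\mathfrak q^{2m+1}$ are bounded by $(C(\ell+y_m)/M)^{2m+1}$. This gives \eqref{Vm} if $\ell<y_m$. If $\ell\ge y_m$, then \eqref{II} and Stirling's formula give $\cT(\ell+iy_m)=N\Omega+iy_m(N\Omega)'+\OO(y_m^2/\ell)$. Now \eqref{Vm} follows from $|e^z-e^{z'}|\le|z-z'|\max(|e^z|,|e^{z'}|)$.

By \eqref{Vm} and the triple product,
\[
I_2=\Big[\log\theta(N\Omega;\tau)-\sum_{m\ge1}\log(1-\mathfrak q^{2m})\Big]_{\ell'}^\ell+\OO(M^{-1}).
\]
Adding \eqref{I1} gives \eqref{claim}, and the proof is complete.\qed

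\appendix
\section{Continuation of asymptotic expansions}\label{app}

\begin{Lemma}\label{lem:prop}
Let $\varphi_n$ be analytic on a fixed disc $\mathcal D$ for all $n$ with $M=\rho^{3/2}(n+\frac\alpha2)\ge M_0$, and suppose that $\|\Re\varphi_n\|_{L^1(\mathcal D)}=\OO(M^2)$. If $\varphi_n$ has an expansion on a disc $\mathcal D_0\Subset\mathcal D$, then its coefficients continue analytically to $\mathcal D$, and the expansion holds on every disc $\mathcal D_1\Subset\mathcal D$. Uniformity in the other parameters is preserved.
\end{Lemma}

\begin{proof}
Take a disc $\mathcal D_2$ with $\mathcal D_0\cup\mathcal D_1\Subset\mathcal D_2\Subset\mathcal D$. By the mean value property and the Borel--Carath\'eodory inequality, $\varphi_n=\OO(M^2)$ on $\mathcal D_2$. By the two-constants theorem, there is $\vartheta>0$ such that an analytic function which is $\OO(M^p)$ on $\mathcal D_2$ and $\OO(M^{p-m})$ on $\mathcal D_0$ is $\OO(M^{p-\vartheta m})$ on $\mathcal D_1$.

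Let $h_k$ be a coefficient of the expansion, and let $m>k$. Solving a Vandermonde system, we find a linear combination $g_n$ of $\varphi_n,\varphi_{2n},\dots,\varphi_{(m+1)n}$, with coefficients $\OO(M^k)$, such that $g_n=h_k+\OO(M^{k-m})$ on $\mathcal D_0$. Then $g_{2n}-g_n=\OO(M^{k+2-\vartheta m})$ on $\mathcal D_1$, which is $\OO(M^{-1})$ if $m$ is large. Let $n_1$ be the smallest admissible $n$, for which $M=\OO(1)$. The sequence $g_{2^in_1}$ converges on $\mathcal D_1$ to a uniformly bounded analytic continuation of $h_k$.

Now $\varphi_n-\sum_{k<m}h_kM^{-k}$ is $\OO(M^2)$ on $\mathcal D_2$ and $\OO(M^{-m})$ on $\mathcal D_0$. It is therefore $\OO(M^{2-\vartheta m})$ on $\mathcal D_1$. Since $m$ is arbitrary, the lemma follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCI} A.~Bogatskiy, T.~Claeys, A.~Its, Hankel determinant and orthogonal polynomials for a Gaussian weight with a discontinuity at the edge, arXiv:1507.01710.
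\bibitem{BG} G.~Borot, A.~Guionnet, Asymptotic expansion of $\beta$ matrix models in the multi-cut regime, arXiv:1303.1045.
\bibitem{BB} T.~Bothner, R.~Buckingham, Large deformations of the Tracy--Widom distribution I. Non-oscillatory asymptotics, arXiv:1702.04462.
\bibitem{BDIK} T.~Bothner, P.~Deift, A.~Its, I.~Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential I, \emph{Comm. Math. Phys.} \textbf{337} (2015); II, arXiv:1512.02883.
\bibitem{Ch} C.~Charlier, Asymptotics of Hankel determinants with a one-cut regular potential and Fisher--Hartwig singularities, arXiv:1706.03579.
\bibitem{CD} C.~Charlier, A.~Dea\~no, Asymptotics for Hankel determinants associated to a Hermite weight with a varying discontinuity, \emph{SIGMA} \textbf{14} (2018), 018, arXiv:1708.02519.
\bibitem{CFWW} C.~Charlier, B.~Fahs, C.~Webb, M.D.~Wong, Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher--Hartwig singularities, arXiv:2111.08395.
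\bibitem{CG} C.~Charlier, R.~Gharakhloo, Asymptotics of Hankel determinants with a Laguerre-type or Jacobi-type potential and Fisher--Hartwig singularities, arXiv:1902.08162.
\bibitem{DS} A.~Dea\~no, N.~Simm, On the probability of positive-definiteness in the gGUE via semi-classical Laguerre polynomials, \emph{J. Approx. Theory} \textbf{220} (2017).
\bibitem{dCM} J.~des Cloizeaux, M.L.~Mehta, Asymptotic behavior of spacing distributions for the eigenvalues of random matrices, \emph{J. Math. Phys.} \textbf{14} (1973).
\bibitem{DDT} P.~Dorey, C.~Dunning, R.~Tateo, The ODE/IM correspondence, \emph{J. Phys. A} \textbf{40} (2007).
\bibitem{Dy} F.J.~Dyson, The Coulomb fluid and the fifth Painlev\'e transcendent, in \emph{Chen Ning Yang: A Great Physicist of the Twentieth Century}, International Press, 1995.
\bibitem{Ey} B.~Eynard, Universal distribution of random matrix eigenvalues near the ``birth of a cut'' transition, \emph{J. Stat. Mech.} (2006), P07005.
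\bibitem{Gr} F.A.~Gr\"unbaum, A new property of reproducing kernels for classical orthogonal polynomials, \emph{J. Math. Anal. Appl.} \textbf{95} (1983).
\bibitem{GR} D.~Guzzetti, D.~Rachenkov, Generalized Hermite polynomials and spectral degeneracies of a singular sextic oscillator, arXiv:2606.30357.
\bibitem{IK} A.~Its, I.~Krasovsky, Hankel determinant and orthogonal polynomials for the Gaussian weight with a jump, arXiv:0706.3192.
\bibitem{Kr} I.~Krasovsky, Correlations of the characteristic polynomials in the Gaussian unitary ensemble or a singular Hankel determinant, \emph{Duke Math. J.} \textbf{139} (2007).
\bibitem{MNSV} S.N.~Majumdar, C.~Nadal, A.~Scardicchio, P.~Vivo, How many eigenvalues of a Gaussian random matrix are positive?, arXiv:1012.1107.
\bibitem{Ol} F.W.J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{Sl} D.~Slepian, Some asymptotic expansions for prolate spheroidal wave functions, \emph{J. Math. and Phys.} \textbf{44} (1965).
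\bibitem{Tu} A.V.~Turbiner, Quasi-exactly-solvable problems and $sl(2)$ algebra, \emph{Comm. Math. Phys.} \textbf{118} (1988).
\bibitem{Vo} A.~Voros, The return of the quartic oscillator. The complex WKB method, \emph{Ann. Inst. H. Poincar\'e A} \textbf{39} (1983).
\bibitem{Wa} W.~Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations}, Wiley, 1965.
\bibitem{WXZ} X.-B.~Wu, S.-X.~Xu, Y.-Q.~Zhao, Gaussian unitary ensemble with boundary spectrum singularity and $\sigma$-form of the Painlev\'e II equation, \emph{Stud. Appl. Math.} \textbf{140} (2018).
\end{thebibliography}

\end{document}
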